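\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Harm}{\mathcal{H}_{\Delta_B}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[Automorphic mean curvature and tautness]{Automorphic mean curvature and tautness of transverse K\"{a}hler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hodge diamond theorem of Jung and Richardson for
transverse K\"{a}hler foliations with automorphic mean curvature. The main
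point is that on a closed manifold every such foliation is taut. Consequently
the parts of the theorem that were conditional on the vanishing of a
cohomology class hold without that condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a transverse K\"{a}hler foliation of a closed manifold $M$. Its
basic forms are locally pulled back from K\"{a}hler manifolds, and they define
de Rham groups $H_B^j(\F)$ and Dolbeault groups $H_B^{r,s}(\F)$. These groups
need not resemble those of a compact K\"{a}hler manifold, because integration
by parts on $M$ produces a term involving $\kappa_B$, the basic component of
the mean curvature form of a bundle-like metric. \'{A}lvarez L\'{o}pez
\cite{Al} showed that $\kappa_B$ defines a class $\xi\in H_B^1(\F)$ that
depends only on $\F$ and vanishes exactly when $\F$ is taut, that is, when the
leaves are minimal for some metric.

Jung and Richardson \cite{JR} studied how much of K\"{a}hler Hodge theory
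survives when tautness is not assumed. Their answer involves two conditions:
\begin{enumerate}
\item The class $\eta$ of $\partial\kappa_B^{0,1}$ modulo the image of
$\partial\db$ is zero.
\item The mean curvature is automorphic: the field $H=\kappa_B^{\#}$ preserves
the transverse complex structure.
\end{enumerate}
Their main result \cite[Theorem 8.1]{JR} derives from (2) the Hodge
decomposition and symmetry for basic harmonic forms, and hence the evenness of
the odd basic Betti numbers. It then distinguishes two cases. If $\eta=0$, the
foliation is taut, and the Hard Lefschetz Theorem and Kodaira--Serre duality
hold; if $\eta\neq0$, they fail. We prove this theorem by showing directly
that (2) implies (1) and that (1) implies tautness. In particular, the second
case never occurs.

The plan of the paper is the following. Section \ref{basicSection} lists the
standard facts that we use. In Section \ref{meanSection} we prove the two
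implications, the first by splitting the harmonic representative of $\xi$ into
types (Theorem \ref{tautTheorem}) and the second by one integration
(Proposition \ref{etaProp}). After that we may use a metric with $\kappa_B=0$,
for which the basic Laplacian is the ordinary Laplacian of the local
quotients. This gives the Lefschetz decompositions in Section
\ref{LefschetzSection}, where we also recover the characterization of tautness
in \cite[Corollary 5.12]{JR}. The Hodge diamond theorem is Theorem
\ref{diamondTheorem}. Section \ref{examplesSection} contains two examples.

The proof in \cite{JR} runs in the opposite order. There the Hard Lefschetz
Theorem is established first, with the mean curvature still present, and
tautness is deduced from it. That route needs K\"{a}hler identities twisted by
$\kappa_B$, formulas comparing the basic Laplacian with the two basic
Dolbeault Laplacians, and the commutators of all three with the Lefschetz
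operator. None of these is needed here. We also do without Dom\'{\i}nguez's
theorem \cite{Dom} and without a separate Hodge theorem for $\db$.

The taut case is due to El Kacimi \cite[Section 3.4]{EK}. We include a proof,
which is the classical K\"{a}hler argument; for the use of a metric without
mean curvature in this context, see also \cite{WZ} and \cite{JR}. Lemma
\ref{typeLemma} is one direction of \cite[Corollary 6.6]{JR}, and Proposition
\ref{etaProp} is part of \cite[Corollary 5.12]{JR}; both are proved anew
below. The closest precedent for our method is the work of Munteanu and Wang
\cite[Section 1]{MW} on K\"{a}hler manifolds with a weight whose gradient is
real holomorphic. They show that the weighted Laplacian preserves types,
deduce that weighted harmonic functions of finite energy are pluriharmonic,
and use the fact that these functions are then harmonic without the weight. We
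apply this mechanism to the class $\xi$ itself. We have not found Theorem
\ref{tautTheorem} stated in \cite{JR} or in the later papers \cite{AJ},
\cite{Ju} that draw on it. Statement numbers in \cite{JR} refer to the arXiv
version.

\section{Properties of the basic Laplacian\label{basicSection}}

Throughout, $(M,\F,J,g_Q)$ is a transverse K\"{a}hler foliation of codimension
$2n$ on a closed manifold. Treating components separately, we assume that $M$
is connected. Thus $\F$ is given by local submersions onto K\"{a}hler
manifolds, the \emph{local quotients}, whose transition maps are holomorphic
isometries. We write $\Omega_B^j(\F)$ and $\Omega_B^{r,s}(\F)$ for the
complex-valued basic forms of degree $j$ and of type $(r,s)$. The groups
$H_B^j(\F)$ and $H_B^{r,s}(\F)$ are their cohomologies with respect to
$d=\partial+\db$ and $\db$.

On the local quotients we have the codifferential
$\delta_T=\partial_T^*+\db_T^*$, the Laplacian $\Delta_T=d\delta_T+\delta_Td$,
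and the operator $L=\omega\wedge$ given by the K\"{a}hler form. They commute
with the transition maps and so act on basic forms. The following textbook
facts are local, and therefore they hold for basic forms as well.

\begin{proposition}[{\cite[Propositions 1.2.30 and 3.1.12]{Hu}}]
\label{localProp}\leavevmode
\begin{enumerate}
\item $\Delta_T=2(\db\db_T^*+\db_T^*\db)$. This operator is real, preserves
types, and commutes with $L$.
\item For $0\le j\le n$, the map
$L^{n-j}:\Omega_B^j(\F)\to\Omega_B^{2n-j}(\F)$ is bijective.
\item Call a form $\psi$ of degree $m\le n$ \emph{primitive} if
$L^{n-m+1}\psi=0$. Every basic $j$-form has a unique expression
\begin{equation*}
\phi=\sum_{k\ge\max(0,j-n)}L^k\phi_k
\end{equation*}
with $\phi_k$ basic and primitive of degree $j-2k$. If $\phi$ has type
$(r,s)$, then $\phi_k$ has type $(r-k,s-k)$.
\end{enumerate}
\end{proposition}

A \emph{compatible metric} is a bundle-like metric on $M$ that induces $g_Q$.
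It determines an $L^2$ inner product $\ll\cdot,\cdot\gg$, for which basic
forms of different types are orthogonal. Let $\kappa_B$ be the orthogonal
projection of the mean curvature form of the leaves to the basic forms, and
let $H=\kappa_B^{\#}$. Let $\delta_B$ be the adjoint of $d$ on basic forms,
and let $\Delta_B=d\delta_B+\delta_Bd$. The kernels of $\Delta_B$ on
$\Omega_B^j(\F)$ and $\Omega_B^{r,s}(\F)$ are denoted by $\Harm^j$ and
$\Harm^{r,s}$. The next facts are valid for all Riemannian foliations of
closed manifolds. (For nonorientable $M$, take invariant forms on the
orientation cover.)

\begin{proposition}[{\cite[Corollaries 3.3 and 3.5, Section 5, Theorem
6.1]{Al}; see also \cite{PaRi}}]
\label{globalProp}\leavevmode
\begin{enumerate}
\item The real basic form $\kappa_B$ is smooth and closed, and
\begin{equation}
\delta_B=\delta_T+H\lrcorner\,.\label{adjoint}
\end{equation}
\item The class $\xi=[\kappa_B]\in H_B^1(\F)$ does not depend on the metric.
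If $\xi=0$, rescaling the metric along the leaves gives a compatible metric
with $\kappa_B=0$.
\item (Basic Hodge theorem) The space $\ker\Delta_B=\ker d\cap\ker\delta_B$ is
finite dimensional, and there are orthogonal decompositions
\begin{equation*}
\Omega_B^*(\F)=\ker\Delta_B\oplus\im\Delta_B
=\ker\Delta_B\oplus\im d\oplus\im\delta_B.
\end{equation*}
In particular, the orthogonal projection of a closed basic form to
$\ker\Delta_B$ is the unique harmonic form in its class.
\end{enumerate}
\end{proposition}

From now on we use tautness only in the form $\xi=0$.

\section{Mean curvature and tautness\label{meanSection}}

If $\alpha$ is a real closed basic one-form, then $\db\alpha^{0,1}=0$, and
$d\alpha^{0,1}=\partial\alpha^{0,1}$ is purely imaginary because its real part
is $\frac12d\alpha$. In particular, $\partial\kappa_B^{0,1}$ is a closed form
of type $(1,1)$, and it defines the class
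\begin{equation*}
\eta=[\partial\kappa_B^{0,1}]\in H^{1,1}_{\partial\db}(\F)
=\frac{\ker\partial\db\cap\Omega_B^{1,1}(\F)}{\partial\db\,\Omega_B^0(\F)}
\end{equation*}
of \cite{JR}. The real representatives of $\xi$ are the forms
$\alpha=\kappa_B+df$ with $f$ real and basic, and they satisfy
\begin{equation}
d\alpha^{0,1}=\partial\kappa_B^{0,1}+\partial\db f.\label{change}
\end{equation}
It follows that $\eta$ does not depend on the metric and that $\xi=0$ implies
$\eta=0$.

\begin{proposition}
\label{etaProp}If $\eta=0$, then $\xi=0$.
\end{proposition}

\begin{proof}
Choose a basic function $f$ with $\partial\kappa_B^{0,1}+\partial\db f=0$. The
first term is imaginary, and $\partial\db$ takes real functions to imaginary
forms, so we may replace $f$ by its real part. Let $\alpha=\kappa_B+df$. By
(\ref{change}), $\alpha^{0,1}$ and its conjugate $\alpha^{1,0}$ are closed.
Hence on small local quotients $\alpha^{1,0}=dF$ with $F$ holomorphic, and
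Proposition \ref{localProp}(1) gives
\begin{equation*}
\delta_T\alpha=\Delta_T(F+\overline{F})=0.
\end{equation*}
Therefore, by (\ref{adjoint}),
\begin{equation*}
\delta_B(e^{-f}\alpha)
=e^{-f}\bigl(\delta_T\alpha+\langle df,\alpha\rangle
+\langle\kappa_B,\alpha\rangle\bigr)=e^{-f}|\alpha|^2.
\end{equation*}
The integral of the left side over $M$ is $\ll e^{-f}\alpha,d1\gg\,=0$. Thus
$\alpha=0$, and $\kappa_B=-df$.
\end{proof}

Since $\kappa_B$ is basic, $H$ projects to a vector field on each local
quotient. The mean curvature is \emph{automorphic} if these fields satisfy
$\mathcal{L}_HJ=0$, where $\mathcal{L}$ is the Lie derivative.

\begin{lemma}
\label{typeLemma}If the mean curvature is automorphic, then $\Delta_B$
preserves types.
\end{lemma}

\begin{proof}
By (\ref{adjoint}) and Cartan's formula, $\Delta_B=\Delta_T+\mathcal{L}_H$.
The first term preserves types by Proposition \ref{localProp}(1), and the
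second does because the local flows of $H$ are holomorphic.
\end{proof}

\begin{theorem}
\label{tautTheorem}If the mean curvature of some compatible metric is
automorphic, then $\eta=0$ and $\xi=0$.
\end{theorem}

\begin{proof}
Let $\alpha=\kappa_B+df$ be the harmonic representative of $\xi$; it is real
because $\Delta_B$ is real. By Lemma \ref{typeLemma}, $\alpha^{0,1}$ is
harmonic, hence closed. So $\eta=0$ by (\ref{change}), and $\xi=0$ by
Proposition \ref{etaProp}.
\end{proof}

\section{Lefschetz decompositions in the taut case\label{LefschetzSection}}

As $\omega$ is closed and of type $(1,1)$, the operator $L$ acts on both basic
cohomologies. For $0\le m=r+s\le n$, the primitive parts $H_{B,P}^m(\F)$ and
$H_{B,P}^{r,s}(\F)$ are the kernels of $L^{n-m+1}$ on $H_B^m(\F)$ and
$H_B^{r,s}(\F)$. In other degrees they are zero. Let $\K^j$ and $\K^{r,s}$ be
the kernels of $\Delta_T$ on $\Omega_B^j(\F)$ and $\Omega_B^{r,s}(\F)$. They
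depend only on the transverse structure, and $\K^j=\bigoplus_{r+s=j}\K^{r,s}$.

\begin{theorem}[{compare \cite[Section 3.4]{EK}}]
\label{LefschetzTheorem}Suppose that $\xi=0$.
\begin{enumerate}
\item The forms in $\K^*$ are $d$-closed and $\db$-closed, and taking classes
gives isomorphisms $\K^j\cong H_B^j(\F)$ and $\K^{r,s}\cong H_B^{r,s}(\F)$.
\item (Hard Lefschetz) $L^k:H_B^j(\F)\to H_B^{j+2k}(\F)$ is injective when
$0\le k\le n-j$ and surjective when $k\ge\max(0,n-j)$.
\item (Lefschetz decompositions)
\begin{equation*}
H_B^j(\F)=\bigoplus_{k\ge0}L^kH_{B,P}^{j-2k}(\F),\qquad
H_B^{r,s}(\F)=\bigoplus_{k\ge0}L^kH_{B,P}^{r-k,s-k}(\F).
\end{equation*}
\item (Kodaira--Serre duality) $H_B^{r,s}(\F)\cong H_B^{n-r,n-s}(\F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements do not involve a metric on $M$, so we choose a compatible one
with $\kappa_B=0$. Then $\delta_B=\delta_T$ and $\Delta_B=\Delta_T$, and the
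de Rham part of (1) is the basic Hodge theorem.

Comparing types shows that $\db_T^*$ is the adjoint of $\db$. By Proposition
\ref{localProp}(1), the forms in $\K^{r,s}$ are therefore killed by $\db$ and
$\db_T^*$. Being orthogonal to $\im\db$, they inject into $H_B^{r,s}(\F)$. If
$\phi\in\Omega_B^{r,s}(\F)$ is $\db$-closed, write
\begin{equation*}
\phi=h+\Delta_T\psi=h+2\db\db_T^*\psi+2\db_T^*\db\psi
\end{equation*}
with $h\in\K^{r,s}$ and $\psi\in\Omega_B^{r,s}(\F)$. The last term lies in
$\ker\db\cap\im\db_T^*=0$, so $h$ represents the class of $\phi$. This proves
(1). The isomorphisms in (1) commute with $L$, so it suffices to prove the
rest for $\K^*$.

For $j\le n$, the bijection $L^{n-j}$ of Proposition \ref{localProp}(2)
commutes with $\Delta_T$, so it restricts to a bijection
\begin{equation}
L^{n-j}:\K^j\longrightarrow\K^{2n-j}.\label{HL}
\end{equation}
This gives the injectivity in (2). If $k\ge\max(0,n-j)$ and $m=j+2k\le2n$,
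then $m\ge n$, and the bijection $L^{m-n}:\K^{2n-m}\to\K^m$ factors through
$\K^j$ as $L^k\circ L^{j+k-n}$. This gives the surjectivity, which is trivial
for $m>2n$.

Next, $\Delta_T$ preserves primitive forms because it commutes with $L$. If
$\phi=\sum L^k\phi_k$ is the decomposition of $\phi\in\K^j$ from Proposition
\ref{localProp}(3), then $\sum L^k\Delta_T\phi_k=0$, and uniqueness forces
$\Delta_T\phi_k=0$ for all $k$. This proves both formulas in (3), in which the
summands with $k<j-n$ (where $j=r+s$) are zero.

For (4) we may assume by symmetry that $r+s\le n$. Then (\ref{HL}) maps
$\K^{r,s}$ bijectively to $\K^{n-s,n-r}$. The latter is the conjugate of
$\K^{n-r,n-s}$ and so has the same dimension.
\end{proof}

The next statement contains \cite[Theorem 5.11 and Corollary 5.12]{JR}. It is
not needed for Theorem \ref{diamondTheorem}.

\begin{corollary}
\label{equivCor}For a transverse K\"{a}hler foliation on a closed manifold,
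these conditions are equivalent:
\begin{enumerate}
\item[(a)] $\xi=0$.
\item[(b)] Some compatible metric has automorphic mean curvature.
\item[(c)] $\eta=0$.
\item[(d)] Statements (2) and (3) of Theorem \ref{LefschetzTheorem} hold.
\end{enumerate}
\end{corollary}

\begin{proof}
A metric with $\kappa_B=0$ shows that (a) implies (b). We have already proved
(b)$\Rightarrow$(c)$\Rightarrow$(a)$\Rightarrow$(d). If (d) holds, then
$L^n[1]\ne0$, so there is a harmonic form $u\omega^n$ with $u$ real, basic and
not identically zero. By (\ref{adjoint}),
\begin{equation}
\delta_B(u\omega^n)=(u\kappa_B-du)^{\#}\lrcorner\,\omega^n,\label{top}
\end{equation}
so $du=u\kappa_B$. Along any path this is a homogeneous linear differential
equation for $u$. Hence $u$ has no zeros, and $\kappa_B=d\log|u|$.
\end{proof}

\section{The Hodge diamond theorem\label{diamondSection}}

\begin{theorem}
\label{diamondTheorem}Let $\F$ be a transverse K\"{a}hler foliation of
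codimension $2n$ on a closed manifold, and let $\Delta_B$ be the basic
Laplacian of a compatible metric whose mean curvature is automorphic. Then
$\xi=0$ and $\eta=0$, and the following hold for all $r,s,j$.
\begin{enumerate}
\item $\Harm^{r,s}\cong\Harm^{s,r}$.
\item $\dim H_B^j(\F)=\sum_{r+s=j}\dim\Harm^{r,s}$.
\item The basic Betti numbers of odd degree are even. The number
$2\dim\Harm^{1,0}=\dim H_B^1(\F)$ is a topological invariant of $\F$.
\item $\Harm^{r,s}\cong H_B^{r,s}(\F)$, so that (1)--(3) also hold for the
basic Dolbeault groups. The Hard Lefschetz Theorem, the Lefschetz
decompositions and Kodaira--Serre duality hold as stated in Theorem
\ref{LefschetzTheorem}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{typeLemma},
\begin{equation*}
H_B^j(\F)\cong\Harm^j=\bigoplus_{r+s=j}\Harm^{r,s},
\end{equation*}
and conjugation exchanges $\Harm^{r,s}$ with $\Harm^{s,r}$. This gives
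(1)--(3). As in \cite{JR}, the topological invariance is that of the basic
Betti numbers, which for Riemannian foliations of closed manifolds are
preserved by homeomorphisms taking leaves to leaves \cite{EKN}.

Both $\xi$ and $\eta$ vanish by Theorem \ref{tautTheorem}, so Theorem
\ref{LefschetzTheorem} applies. It remains to compare $\K^{r,s}$ with
$\Harm^{r,s}$. The orthogonal projection $\K^j\to\Harm^j$ for the given metric
is bijective, since it is the composite $\K^j\cong H_B^j(\F)\cong\Harm^j$. It
preserves types, because $\Harm^j$ is the sum of its parts of pure type and
different types are orthogonal. Hence
$\Harm^{r,s}\cong\K^{r,s}\cong H_B^{r,s}(\F)$.
\end{proof}

\begin{remark}
This proves all of \cite[Theorem 8.1]{JR}. Parts (1)--(3) are the same as
there. Part (4) and the vanishing of $\xi$ are stated there under the
additional hypothesis $\eta=0$. The remaining part (5) of that theorem
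concerns automorphic mean curvature with $\eta\neq0$, and it holds because
there are no such foliations. Without the automorphic hypothesis $\eta$ can be
nonzero \cite[Example 9.1]{JR}, and then the Hard Lefschetz Theorem fails by
the proof of Corollary \ref{equivCor}.
\end{remark}

\section{Examples\label{examplesSection}}

\begin{example}
Automorphic mean curvature is exact, but it need not vanish. Let $f$ be the
height function of the round sphere. Foliate $S^2\times S^1$ by the circles,
with the metric $g_{S^2}+e^{-2f}d\theta^2$. Then $\kappa_B=df$, and
$H=\nabla f$ is a conformal field on $S^2$, hence automorphic. By (\ref{top}),
$\Harm^{1,1}$ is spanned by $e^f\omega$, whereas $\K^{1,1}$ is spanned by
$\omega$. Thus the two spaces compared in the proof of Theorem
\ref{diamondTheorem} can differ, and $L$ need not preserve $\ker\Delta_B$.
\end{example}

\begin{example}
Proposition \ref{etaProp} and Theorem \ref{tautTheorem} are false for
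transverse Hermitian foliations, as the following variant of Carri\`{e}re's
flow \cite{Ca} shows. Let $A\in\mathrm{SL}_3(\mathbb{Z})$ have characteristic
polynomial $X^3-X-1$. Its eigenvalues are $\lambda>1$ and a nonreal pair
$\beta,\bar\beta$ with $\lambda|\beta|^2=1$. Choose linear coordinates
$(x,z)\in\mathbb{R}\times\mathbb{C}$ on $\mathbb{R}^3$ in which
$A(x,z)=(\lambda x,\beta z)$. Let $M$ be the quotient of
$\mathbb{T}^3\times\mathbb{R}\times S^1$ by
$(m,t,\theta)\sim(Am,t+1,\theta)$, and put $w=t+i\theta$. The $x$-lines define
a foliation with transverse holomorphic coordinates $(z,w)$. The metric
\begin{equation*}
g=\lambda^{-2t}dx^2+\lambda^t|dz|^2+|dw|^2
\end{equation*}
descends to $M$ and is bundle-like and transversely Hermitian, with
$\kappa_B=(\log\lambda)\,dt$. The field $H=(\log\lambda)\,\partial_t$ is
automorphic, and $\kappa_B^{0,1}=\frac12(\log\lambda)\,d\bar w$ is closed, so
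$\eta=0$. But $dt$ has a nonzero period, so $\xi\ne0$. The step of Proposition
\ref{etaProp} that breaks down is the harmonicity of holomorphic functions:
here $\Delta_Tw=-\log\lambda$.
\end{example}

\end{document}
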